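\documentclass[11pt,oneside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\pt}[1]{\par\bigskip\noindent\textbf{#1. }}
\newcommand{\st}[2]{\par\medskip\noindent\textbf{#1. }{\itshape #2}\par\smallskip}
\newcommand{\Wo}{{\raisebox{0.2ex}{\(\stackrel{\circ}{W}\)}}{}}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\II}{\mathcal I}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\begin{flushleft}\normalsize UDC~517.984\end{flushleft}
A circular law for the eigenvalues of the Sturm--Liouville problem
with complex self-similar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider the non-self-adjoint boundary problem
\begin{gather*}
	-y''-\lambda\rho y=0,\\
	y(0)=y(1)=0,
\end{gather*}
where \(\rho\in\Wo_2^{-1}[0,1]\) is the derivative of a complex-valued self-similar
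function of positive spectral order \(D\). For almost all arguments of the scaling
parameters, the eigenvalues obey a Weyl law with exponent \(D/2\) and are uniformly
distributed in angle. If the two end scaling parameters are nonzero, the root
functions are also complete, although no angle is free of the spectrum.
\end{abstract}

\section{Introduction}

\pt{1} The subject of this paper is the spectrum of the problem
\begin{equation}\label{eq:prob}
	-y''-\lambda\rho y=0,\qquad y(0)=y(1)=0,
\end{equation}
in which \(\rho=P'\) and \(P\in L_2[0,1]\) is self-similar. For real \(P\) the leading
term of the asymptotics was found in \cite{SV} for measures (see also \cite{KL}),
in \cite{VS1} and \cite{VS2} for indefinite weights of positive spectral order, and
in \cite{VS3} for spectral order zero. Later work treats operators of higher order
\cite{NS}, the periodic factor in the asymptotics \cite{Ra}, self-conformal measures
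\cite{KN} and higher dimensions \cite{E}. All these problems are self-adjoint. Here we
allow the self-similarity parameters of the values of \(P\) to be complex. We know of
no earlier asymptotic or completeness theorem for such weights.

\pt{2} The variational principle is then unavailable. The classical theorems on
operators far from self-adjoint ones require an angle free of the spectrum \cite{GK},
\cite{AM}. Without it, even an elliptic operator with smooth coefficients may have no
eigenvalues \cite{Se}. Weyl laws have been recovered in that setting by adding random
perturbations with many independent coefficients \cite{HS}, \cite{BS}.

A self-similar weight has only finitely many parameters, and its eigenvalues may fill
every angle. Nevertheless, with \(\gamma=D/2\), we prove the following in \S\,3.
\begin{itemize}
\item For all parameters, the number of eigenvalues in the disc \(|\lambda|\le r\)
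either has exact order \(r^\gamma\) or is \(o(r^\gamma)\).
\item Fix all parameters except the arguments of the scaling factors \(d_k\). For
almost all these arguments the first alternative holds. Moreover, in the
non-arithmetic case
\[
	\#\{j:\ |\lambda_j|\le r,\ \theta_1\le\arg\lambda_j<\theta_2\}\sim
	c\,\frac{\theta_2-\theta_1}{2\pi}\,r^\gamma,\qquad c>0.
\]
In the arithmetic case \(c\) is replaced by a positive periodic function of \(\ln r\).
\item For the same parameters the root functions are complete, provided that the first
and the last scaling factors are nonzero.
\end{itemize}
We do not know whether the second alternative ever occurs for a non-constant \(P\),
and our argument does not decide it for any individual non-real choice of the \(d_k\).
We also do not prove that the periodic function is continuous.

\pt{3} We work with the logarithm of the norm of the transfer matrix. It is subadditive
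under self-similarity, and so has a homogeneous subharmonic limit. A related potential
describes the density of states of self-adjoint self-similar lattices in \cite{Sa}.
Two difficulties remain, both caused by possible exponential cancellation in products
of complex matrices.

First, the characteristic determinant is a single entry of the matrix and might be much
smaller than the norm. We exclude this by a Denjoy--Carleman--Ahlfors argument, in the
form used in \cite{ACF}. Second, the limit might vanish. Here we average over the
arguments of the \(d_k\) and let their moduli tend to zero, so that the jumps of \(P\)
dominate, as they do in \cite{VS3}. Bounding a Lyapunov exponent from below by
subharmonicity is Herman's idea \cite{H}. Plurisubharmonic functions have also been used
to obtain generic lower bounds for the number of resonances \cite{C}, \cite{DV}.

\pt{4} Let \(n\ge2\). Let \(a_k>0\) and \(d_k,\beta_k\in\CC\), where \(k=1,\dots,n\), satisfy
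\(\sum a_k=1\) and \(\sum a_k|d_k|^2<1\). Put \(\alpha_k=a_1+\dots+a_k\), \(\alpha_0=0\) and
\(S_k(x)=\alpha_{k-1}+a_kx\). By the contraction principle (cf.~\cite[\S\,3.1]{VS1})
there is a unique \(P\in L_2[0,1]\) with
\[
	P(S_kx)=\beta_k+d_kP(x),\qquad k=1,\dots,n.
\]
Put \(q_k=a_kd_k\) and \(\II=\{k:d_k\ne0\}\). We always assume that the spectral order
is positive: \(\#\II\ge2\) and not all \(\beta_k\) vanish. The exponent \(\gamma=D/2\) is
defined by \(\sum_{k\in\II}|q_k|^\gamma=1\). The Cauchy--Schwarz inequality gives
\(\sum|q_k|<1\), so that \(0<\gamma<1\).

For \(k\in\II\) put \(\omega_k=-\ln|q_k|\). The case is \emph{arithmetic} with step \(\eta\)
if these numbers generate \(\eta\mathbb Z\), and \emph{non-arithmetic} otherwise.
By \(\Gamma\) we denote the closed subgroup of \(\CC^*=\CC\setminus\{0\}\) generated by the
\(q_k\) with \(k\in\II\). The quotient \(\CC^*/\Gamma\) is compact. The unit circle is
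denoted by \(\mathbb T\).

A \emph{word} \(w=k_1\dots k_j\) is a finite, possibly empty, sequence of elements of
\(\II\). We put \(S_w=S_{k_1}\circ\dots\circ S_{k_j}\), define \(a_w\), \(d_w\), \(q_w\) as
products, and put \(\omega_w=-\ln|q_w|\). Then \(P(S_wx)=\beta_w+d_wP(x)\), where
\(\beta_{wk}=\beta_w+d_w\beta_k\). The interval \(S_w[0,1]\) is a \emph{cell}. We use the
same notation for \(wk\) with \(k\notin\II\). In that case \(S_{wk}[0,1]\) is a \emph{gap},
and \(P\) is constant on it.

For \(0<\varepsilon<1\), let \(\Lambda(\varepsilon)\) be the set of words with
\(|q_w|\le\varepsilon\) that have no proper prefix with this property. With
\(q_*=\min_{k\in\II}|q_k|\) we have \(|q_w|>q_*\varepsilon\) on \(\Lambda(\varepsilon)\), and
\begin{equation}\label{eq:cut}
	\sum_{w\in\Lambda(\varepsilon)}|q_w|^\gamma=1,\qquad
	\varepsilon^{-\gamma}\le\#\Lambda(\varepsilon)\le(q_*\varepsilon)^{-\gamma}.
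\end{equation}
Since \(\#\II\ge2\), fewer than \(\#\Lambda(\varepsilon)\) words satisfy \(|q_w|>\varepsilon\).

\pt{5} Let \(\HH=\Wo_2^1[0,1]\), with the norm \(\|y'\|_{L_2}\). As in \cite{VS1}, problem
\eqref{eq:prob} means \(y=\lambda Ky\), where the compact operator \(K\) in \(\HH\) is given by
\[
	\langle Ky,z\rangle=-\int_0^1P\cdot(y\overline z)'\,dx.
\]
The \emph{root functions} are the root vectors of \(K\) for its nonzero eigenvalues.
In terms of \(y^{[1]}=y'+\lambda Py\), the equation is the system
\begin{equation}\label{eq:sys}
	\begin{pmatrix}y\\y^{[1]}\end{pmatrix}'=
	\begin{pmatrix}-\lambda P&1\\-\lambda^2P^2&\lambda P\end{pmatrix}
	\begin{pmatrix}y\\y^{[1]}\end{pmatrix}
\end{equation}
with integrable coefficients. Let \(M(x,\lambda)\in SL_2(\CC)\) be its fundamental matrix
with \(M(0,\lambda)=I\). It is entire in \(\lambda\), of order at most \(2\). Put
\[
	M(\lambda)=M(1,\lambda),\qquad\Delta(\lambda)=M_{12}(\lambda),\qquad
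	h(\lambda)=\ln\|M(\lambda)\|\ge0.
\]
Here \(\|\cdot\|\) is the operator norm, so \(\|A^{-1}\|=\|A\|\) on \(SL_2(\CC)\). We write
\(e=(0,1)^{\top}\).

We have \(\Delta(0)=1\). As for any regular boundary problem, the eigenvalues \(\lambda_j\),
counted with algebraic multiplicity, are the zeros of \(\Delta\). Let \(N(r)\) be their
number in the disc \(|\lambda|\le r\). For \(0\le\theta_1<\theta_2\le2\pi\), let
\(N(r;\theta_1,\theta_2)\) be the number of those among them with
\(\theta_1\le\arg\lambda_j<\theta_2\).

\pt{6} We use three published facts.
\begin{itemize}
\item[(F1)] Let a sequence of subharmonic functions on \(\CC\) be locally bounded above
and not tend to \(-\infty\) locally uniformly. Then a subsequence converges in
\(L_{1,\loc}\) to a subharmonic function \(v\). Along it, the upper limit of the maxima
over a compact set does not exceed the maximum of \(v\) there \cite[Theorem~4.1.9]{Ho}.
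\item[(F2)] Let \(p_k>0\) and \(\sum p_k=1\). A bounded function on an abelian group
satisfying \(f(z)=\sum p_kf(q_kz)\) is invariant under each \(q_k\) \cite{CD}.
\item[(F3)] Let a sequence of subharmonic functions on a domain be locally bounded above.
Its upper limit is either identically \(-\infty\), or finite outside a set of logarithmic
capacity zero \cite[\S\S\,3.4, 3.5]{Rn}.
\end{itemize}
Statements are numbered within sections, and a reference to another section carries its
number, as in \S\,2.4.2. The letter \(C\) stands for various positive constants.

\section{Auxiliary notions and statements}

\pt{1} For a cell or a gap with index \(w\) put
\[
	C_w(\lambda)=a_w^{-1/2}\begin{pmatrix}1&0\\-\lambda a_w\beta_w&a_w\end{pmatrix}.
\]
These matrices lie in \(SL_2(\CC)\) and satisfy
\(C_{wk}(\lambda)=C_k(q_w\lambda)C_w(\lambda)\). Self-similarity enters through the
following two statements.

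\st{1.1}{The transfer matrix of \eqref{eq:sys} from \(S_w(0)\) to \(S_w(x)\) equals
\(C_w^{-1}(\lambda)M(x,q_w\lambda)C_w(\lambda)\). In particular,
\begin{equation}\label{eq:fe}
	M(\lambda)=\bigl[C_n^{-1}(\lambda)M(q_n\lambda)C_n(\lambda)\bigr]\cdots
	\bigl[C_1^{-1}(\lambda)M(q_1\lambda)C_1(\lambda)\bigr].
\end{equation}}

Indeed, if \(y\) solves the equation with parameter \(\lambda\), then \(y\circ S_w\) solves it
with parameter \(q_w\lambda\) and has the quasi-derivative
\(a_w(y^{[1]}-\lambda\beta_wy)\circ S_w\).

\st{1.2}{For suitable \(c_1,c_2>0\), the subharmonic function
\(W(\lambda)=h(\lambda)+c_1\ln(2+|\lambda|)+c_2\) satisfies
\[
	W(\lambda)\le\sum_{k\in\II}W(q_k\lambda),\qquad W(\lambda)\le C(1+|\lambda|)^\gamma.
\]
The constants can be chosen locally uniformly in \((d_k)_{k\in\II}\).}

\begin{proof}
By \eqref{eq:fe}, \(h(\lambda)\le\sum_{k\in\II}h(q_k\lambda)+c_1\ln(2+|\lambda|)\) for some
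\(c_1\). Since \(\#\II\ge2\) and \(\ln(2+|q_k\lambda|)\ge\ln(2+|\lambda|)-\omega_k\), the first
inequality holds with \(c_2=c_1\sum\omega_k\). For \(|\lambda|>1\), iterating it gives
\(W(\lambda)\le\sum W(q_w\lambda)\), with the sum over \(\Lambda(1/|\lambda|)\). By
\eqref{eq:cut} this is at most \((|\lambda|/q_*)^\gamma\max_{|z|\le1}W(z)\).
\end{proof}

\pt{2} The next statement takes the place of the renewal theorem.

\st{2.1}{There is a subharmonic function \(u\) on \(\CC\) such that
\(|t|^{-\gamma}h(t\lambda)\to u(\lambda)\) in \(L_{1,\loc}\) as \(t\to\infty\) in \(\Gamma\).
It satisfies \(0\le u(\lambda)\le C|\lambda|^\gamma\) and \(u(t\lambda)=|t|^\gamma u(\lambda)\)
for \(t\in\Gamma\).}

\begin{proof}
We may replace \(h\) by \(W\). By 1.2 and (F1), every sequence \(t\to\infty\) in \(\Gamma\)
has a subsequence \(t_j\) along which \(|t|^{-\gamma}W(t\lambda)\) converges to a
subharmonic function \(u\) with \(0\le u\le C|\lambda|^\gamma\).

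Put \(p_k=|q_k|^\gamma\), \(V=|\lambda|^{-\gamma}W\) and \(dm=|\lambda|^{-2}d^2\lambda\). For a
continuous \(\Gamma\)-invariant function \(\chi\ge0\) on \(\CC^*\) define
\[
	J_\chi(r)=\sum_{k\in\II}p_k\int_{|q_k|r<|\lambda|<r}V\chi\,dm\ge0.
\]
For \(r<r'\) we have, by 1.2,
\[
	J_\chi(r)-J_\chi(r')=\int_{r<|\lambda|<r'}
	\Bigl(\sum_{k\in\II}p_kV(q_k\lambda)-V(\lambda)\Bigr)\chi\,dm\ge0.
\]
Hence \(J_\chi(\infty)\) exists. For \(\chi=1\) this shows that the nonnegative integrand is
integrable over \(|\lambda|>1\). Therefore \(u(\lambda)=\sum_{k\in\II}u(q_k\lambda)\) almost
everywhere, and then everywhere, because both sides are subharmonic. By (F2), the
bounded function \(f=|\lambda|^{-\gamma}u\) is invariant under the \(q_k\), and hence
under \(\Gamma\).

The ring \(|q_k|<|\lambda|\le1\) is a fundamental domain for the group generated by \(q_k\).
Passing to the limit in \(J_\chi(|t_j|)\), we thus obtain
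\[
	J_\chi(\infty)=2\pi\Bigl(\sum_{k\in\II}p_k\omega_k\Bigr)\int_{\CC^*/\Gamma}f\chi,
\]
where the integral is taken with respect to normalized Haar measure. Since \(\chi\) is
arbitrary, \(f\) does not depend on the subsequence.
\end{proof}

We call the problem \emph{degenerate} if \(u\equiv0\), and \emph{non-degenerate} otherwise.
By (F1), in the degenerate case
\begin{equation}\label{eq:min}
	\max_{|\lambda|\le r}h(\lambda)=o(r^\gamma).
\end{equation}

\pt{3} To pass from \(\|M\|\) to \(\Delta\) we need two general facts.

\st{3.1}{Let \(u\) and \(v\) be subharmonic on \(\CC\), with \(0\le u\le C(1+|\lambda|)^\gamma\)
and \(\gamma<1\). Suppose that at almost every point \(v\) equals either \(0\) or \(u\).
Then \(v\equiv0\) or \(v\equiv u\).}

\begin{proof}
Locally bounded subharmonic functions belong to \(W^1_{2,\loc}\). So do \(u_1=v\) and
\(u_2=u-v\), which are nonnegative and have product zero. Almost everywhere we have
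\(\nabla u\cdot\nabla u_i=|\nabla u_i|^2\) and \(u_i\nabla u=u_i\nabla u_i\). Test the
subharmonicity of \(u\) against \(u_i\chi\), where \(\chi\ge0\) is Lipschitz with compact
support. This gives
\[
	\int|\nabla u_i|^2\chi\le-\int u_i\nabla u_i\cdot\nabla\chi.
\]
Put \(I_i(r)=\int_{|\lambda|<r}|\nabla u_i|^2\). The usual choices of \(\chi\) yield
\(I_i(r)\le Cr^{2\gamma}\) for \(r\ge1\) and, for almost all \(r\),
\[
	I_i(r)\le\int_{|\lambda|=r}u_i\,\partial_ru_i\,ds.
\]

If some \(I_i\) vanishes identically, then \(u_i\) is constant, and one of \(u_1\), \(u_2\) is
zero. Otherwise, for almost all large \(r\), both functions are absolutely continuous and
nontrivial on the circle \(|\lambda|=r\). They are positive there on disjoint open sets, of
angular measures \(\vartheta_1\) and \(\vartheta_2\). Wirtinger's inequality gives
\(I_i\le(r\vartheta_i/2\pi)I_i'\). Hence
\[
	r\,(\ln I_1I_2)'\ge2\pi/\vartheta_1+2\pi/\vartheta_2\ge4,
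\]
which contradicts \(I_1I_2\le Cr^{4\gamma}\).
\end{proof}

\st{3.2}{For \(A,B\in SL_2(\CC)\),
\[
	\max\Bigl(\frac1{\|A\|},\frac{\|BAe\|}{\|B\|}\Bigr)\le\|Ae\|\le
	\frac{\|B\|+\|A\|\,\|BAe\|}{\|BA\|}.
\]}

\begin{proof}
The left inequality is clear. Choose an orthonormal basis \(\xi,\xi'\) of right singular
vectors of \(BA\), with \(\|BA\xi\|=\|BA\|^{-1}\), and write \(e=c\xi+c'\xi'\). Then
\(|c'|\le\|BAe\|/\|BA\|\) and \(\|A\xi\|\le\|B\|/\|BA\|\).
\end{proof}

\pt{4} We now apply these facts to a column of \(M\), and then to its entry \(\Delta\).

\st{4.1}{As \(t\to\infty\) in \(\Gamma\), the functions \(|t|^{-\gamma}\ln\|M(t\lambda)e\|\)
converge to \(u\) in \(L_{1,\loc}\).}

\begin{proof}
Let \(k=\min\II\). For \(j\ge0\) put
\[
	A_j(\lambda)=M(S_k^j(1),\lambda),\qquad B_j=MA_j^{-1},\qquad
	\varepsilon_j=|q_k|^{j\gamma}.
\]
The interval \([0,S_k^j(1)]\) consists of the cell \(S_k^j[0,1]\) and finitely many gaps.
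The rest of \([0,1]\) consists of the other cells with words of length \(j\) and finitely
many gaps. By 1.1, 2.1 and (F1), every sequence \(t\to\infty\) in \(\Gamma\) has a subsequence
along which, for all \(j\) and almost all \(\lambda\),
\begin{gather*}
	|t|^{-\gamma}\ln\|A_j(t\lambda)\|\to\varepsilon_ju(\lambda),\qquad
	\limsup|t|^{-\gamma}\ln\|B_j(t\lambda)\|\le(1-\varepsilon_j)u(\lambda),\\
	|t|^{-\gamma}\ln\|A_j(t\lambda)e\|\to v_j(\lambda).
\end{gather*}
The last convergence also holds in \(L_{1,\loc}\), and \(v_j\) is subharmonic. Since
\(\|A_j(0)e\|\ge1\), the mean of \(v_j\) over each disc centred at \(0\) is nonnegative.

Put \(\delta=u-v_0\), so that \(0\le\delta\le2u\). We must show that \(\delta=0\). Both
inequalities in 3.2 give the same bound in the limit, namely
\[
	v_j/\varepsilon_j=\max(u-\delta/\varepsilon_j,\,-u)\quad\text{almost everywhere.}
\]
These subharmonic functions therefore decrease to a subharmonic function \(v\) with
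nonnegative means over discs centred at \(0\). Almost everywhere, \(v=u\) on \(\{\delta=0\}\)
and \(v=-u\) on \(\{\delta>0\}\).

By 3.1, the positive part \(v^+\) is \(u\) or \(0\). In the first case \(\delta=0\) almost
everywhere on \(\{u>0\}\), and on \(\{u=0\}\) this is automatic. In the second case \(v=-u\)
almost everywhere, and the condition on the means forces \(u\equiv0\). So again \(\delta=0\).
\end{proof}

\st{4.2}{Every sequence \(t\to\infty\) in \(\Gamma\) has a subsequence along which
\(|t|^{-\gamma}\ln|\Delta(t\lambda)|\) converges in \(L_{1,\loc}\) to a subharmonic function
\(v\) with \(v^+=u\). If \(u>0\) on \(\CC^*\), then the whole family converges to \(u\).}

\begin{proof}
Since \(\Delta(0)=1\), a limit \(v\le u\) exists by (F1). The function \(-P(1-x)\) is
self-similar, with the same \(q_k\) in reverse order. Its transfer matrix is \(M\) with the
diagonal entries interchanged, which has the same norm. So 4.1 also holds for the first
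row \(M_{1*}\) of \(M\) in place of the second column \(Me\).

For all indices \(i,l\) we have \(|M_{12}M_{il}-M_{1l}M_{i2}|\le1\). Hence
\[
	|\Delta|\,\|M\|\ge\tfrac12\|M_{1*}\|\,\|Me\|-1.
\]
Passing to an almost everywhere convergent subsequence, we get \(v\ge u\) almost
everywhere on \(\{u>0\}\).
\end{proof}

\pt{5} In this item \(a_k\), \(\beta_k\) and \(\II\) are fixed, and \(d=(d_k)_{k\in\II}\) varies.
The function \(P\in L_2[0,1]\) depends holomorphically on \(d\) in the domain
\(\sum a_k|d_k|^2<1\). The same is therefore true of the coefficients in the expansion
\(\Delta(\lambda)=\sum_mc_m(d)\lambda^m\). For \(k=1,\dots,n-1\) put
\[
	\zeta_k(d)=\beta_{k+1}-\beta_k+\frac{d_{k+1}\beta_1}{1-d_1}-\frac{d_k\beta_n}{1-d_n}.
\]
An \emph{atom} is a pair \((w,k)\) consisting of a word and an index with
\(\zeta_k\not\equiv0\). We place it at the point \(S_w(\alpha_k)\). These points are distinct.

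Atoms exist. Indeed, if all \(\zeta_k\) vanished identically, then setting \(d=0\) would make
all \(\beta_k\) equal to one number \(\beta\ne0\). But then the linear terms
\(\beta(d_{k+1}-d_k)\) would not all vanish identically.

For a finite set \(E\) of atoms, let \(\ell(E)\) be the product of the lengths of the
intervals into which \(E\) divides \([0,1]\).

\st{5.1}{If \(\sum|d_k|<1\), then
\[
	c_m(d)=(-1)^m\sum_{\#E=m}\ell(E)\prod_{(w,k)\in E}d_w\zeta_k(d).
\]
Moreover, with \(a_*=\min a_k\), we have
\(1\ge\ell(E)\ge\prod_{(w,k)\in E}(a_*a_w/2)\).}

\begin{proof}
Iterate the similarity operator \(j\) times, starting from a step function with end values
\(\beta_1/(1-d_1)\) and \(\beta_n/(1-d_n)\). These end values are preserved. The result has
the jumps \(d_w\zeta_k\) at the points \(S_w(\alpha_k)\) with \(w\) of length less than \(j\),
and further jumps of total modulus \(O((\sum|d_k|)^j)\). Hence \(\rho\) is the finite measure
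with mass \(d_w\zeta_k\) at each atom. The formula follows by successive approximation in
the equation \(y(x)=x-\lambda\int_0^x(x-\xi)y(\xi)\,d\rho(\xi)\).

For the lower bound, insert the atoms of \(E\) one at a time, in order of non-decreasing
word length. The atom \((w,k)\) lies at distance at least \(a_*a_w\) from \(0\), from \(1\) and
from all earlier atoms. It splits an interval into parts \(l_1\) and \(l_2\), and so multiplies
\(\ell\) by \(l_1l_2/(l_1+l_2)\ge a_*a_w/2\).
\end{proof}

Now fix the moduli \(|d_k|\), and let \(\mathcal T\) be the torus of all \(d\) with these
moduli. For \(d\in\mathcal T\) put \(d(s)=(d_ke^{-\omega_ks})_{k\in\II}\). The maps
\(d\mapsto d(i\tau)\), \(\tau\in\mathbb R\), form a flow on \(\mathcal T\).

\st{5.2}{Let \(\sigma\) be normalized Haar measure on \(\mathcal T\). If
\(\beta_k\ne\beta_{k+1}\) for all \(k\), we also allow \(\sigma\) to be any probability measure
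invariant under the flow. Then, for infinitely many \(m\),
\[
	\int\ln|c_m|\,d\sigma\ge-\frac m\gamma\ln m-Cm.
\]}

\begin{proof}
If \(\zeta_k\not\equiv0\), its Taylor expansion gives
\[
	\zeta_k(d(s))=e^{-\varkappa_ks}\bigl(\zeta_k^*(d)+o(1)\bigr),\qquad\Re s\to+\infty,
\]
uniformly on \(\mathcal T\). Here \(\varkappa_k\ge0\) and \(\zeta_k^*\) is a nonzero polynomial.
In both cases of the statement \(\ln|\zeta_k^*|\) is \(\sigma\)-integrable. In the second case
this is because \(\zeta_k^*=\beta_{k+1}-\beta_k\).

Call \(\omega_w+\varkappa_k\) the \emph{height} of the atom \((w,k)\). For large \(X\), let
\(E\) be the set of all atoms of height at most \(X\). Let \(m=\#E\), and let \(H\) be the sum
of the heights in \(E\). By \eqref{eq:cut}, \(m\ge e^{\gamma X}/C\).

The heights form a discrete set. So every other set of \(m\) atoms has total height at least
\(H+\varepsilon\), for some fixed \(\varepsilon>0\). The series in 5.1 converges absolutely at
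\(d(s)\) when \(\Re s\) is large. It follows that, uniformly on \(\mathcal T\),
\[
	g(d,s):=e^{Hs}c_m(d(s))\longrightarrow
	L(d):=(-1)^m\ell(E)\prod_{(w,k)\in E}d_w\zeta_k^*(d),\qquad\Re s\to+\infty.
\]
In particular, \(g\) is bounded on \(\mathcal T\times\{\Re s\ge0\}\).

For \(B>0\), the function
\[
	s\mapsto\int\max(\ln|g(d,s)|,-B)\,d\sigma(d)
\]
is bounded, continuous and subharmonic in this half-plane. It depends only on \(\Re s\), by
the invariance of \(\sigma\). So it is a bounded convex function of \(\Re s\ge0\), and hence
non-increasing. Comparing \(s=0\) with \(s=+\infty\), and letting \(B\to\infty\), we get
\[
	\int\ln|c_m|\,d\sigma\ge\int\ln|L|\,d\sigma.
\]
For every atom in \(E\) we have \(a_w|d_w|=|q_w|\ge e^{-X}\). By 5.1 the right-hand side is
therefore at least \(-m(X+C)\), with \(C\) independent of \(X\). It remains to use
\(X\le\gamma^{-1}\ln m+C\).
\end{proof}

\pt{6} Let \(F\) be the attractor of the maps \(S_k\), \(k\in\II\). Let \(\mu\) be the
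non-atomic probability measure on \(F\) that gives the cell \(S_w[0,1]\) the mass
\(|q_w|^\gamma\). Its support is \(F\).

Let \(\Phi\) and \(\Psi\) be the solutions of \eqref{eq:sys} with \(\Phi(0)=\Psi(1)=e\), and let
\(\varphi\) and \(\psi\) be their first components. The Green function of \eqref{eq:prob} is
\[
	G(x,\xi,\lambda)=-\varphi(\min(x,\xi))\,\psi(\max(x,\xi))/\Delta(\lambda).
\]
The following estimate replaces a ray of minimal growth of the resolvent.

\st{6.1}{Let \(u>0\) on \(\CC^*\). There is \(b>0\) such that the set
\[
	\{(x,\lambda):\ |\lambda|<r,\ \|G(x,\cdot,\lambda)\|_\HH>r^b\}
\]
has measure \(o(r^2)\) with respect to \(\mu\otimes d^2\lambda\) as \(r\to\infty\).}

\begin{proof}
Choose \(t\in\Gamma\) with \(r\le|t|\le r/q_*\), and write \(\lambda=tz\) with \(|z|<1\). Fix
\(R\ge2\) and put \(\Lambda=\Lambda(R/|t|)\). Below, \(\varepsilon(R)\) denotes various
quantities that tend to zero as \(R\to\infty\).

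\emph{Step 1.} Iterating \eqref{eq:fe} down to \(\Lambda\) gives a factorization
\(M(\lambda)=X_p\cdots X_1\). Some factors are the \emph{blocks} \(M(q_w\lambda)\),
\(w\in\Lambda\). The others have the form \(C_k^{\pm1}(q_w\lambda)\) or \(M(0)\), and there are
at most \(3n\) of them for each word with \(|q_wt|>R\). Put \(l_i=\ln\|X_i\|\).

Group the words with \(|q_wt|>R\) according to the integer part of \(\ln(|q_wt|/R)\), and use
\eqref{eq:cut}. We find that the factors other than blocks contribute to \(\sum l_i\) at most
\[
	C\sum_{|q_wt|>R}\ln(2+|q_wt|)\le C|t|^\gamma R^{-\gamma}\ln R.
\]
For \(w\in\Lambda\) we have \(q_wt\in\Gamma\) and \(|q_wt|>q_*R\). Hence 2.1 and \eqref{eq:cut}
give
\begin{equation}\label{eq:blocks}
	\sum_{w\in\Lambda}\int_{|z|<1}\bigl|h(q_wtz)-|q_wt|^\gamma u(z)\bigr|\,d^2z
	\le\varepsilon(R)|t|^\gamma.
\end{equation}
Put \(\mathcal E(z)=\sum l_i-\ln|\Delta(tz)|\ge0\). By the last two estimates and 4.2,
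\begin{equation}\label{eq:defect}
	\limsup_{r\to\infty}|t|^{-\gamma}\int_{|z|<1}\mathcal E\,d^2z\le\varepsilon(R).
\end{equation}

\emph{Step 2.} Put \(\Phi_i=X_i\cdots X_1e\) and \(\Psi_i=(X_p\cdots X_{i+1})^{-1}e\). Then
\(|\det(\Phi_i,\Psi_i)|=|\Delta|\), \(\|\Phi_p\|\ge|\Delta|\) and \(\|\Psi_0\|\ge|\Delta|\).
Call a block \(X_i\) \emph{good} if
\[
	\|\Phi_i\|\ge2\max_{j<i}\|\Phi_j\|\qquad\text{and}\qquad
	\|\Psi_{i-1}\|\ge2\max_{j\ge i}\|\Psi_j\|,
\]
and \emph{bad} otherwise.

The running maximum \(\max_{j\le i}\ln\|\Phi_j\|\) starts at \(0\) and ends at a value at least
\(\ln|\Delta|\). At step \(i\) it increases by at most \(l_i\), and by less than \(1\) if the first
condition fails. The same holds for \(\Psi\), read from right to left. Therefore the sum of
the \(l_i\) over the bad blocks is at most \(2\mathcal E+\#\Lambda\).

Let \(\mu_{\rm bad}(z)\) be the total \(\mu\)-mass of the cells of the bad blocks. By
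\eqref{eq:cut}, \eqref{eq:blocks} and \eqref{eq:defect},
\[
	\limsup_{r\to\infty}\int_{|z|<1}u\,\mu_{\rm bad}\,d^2z\le\varepsilon(R).
\]
Since \(u>0\) on \(\CC^*\) and \(\mu_{\rm bad}\le1\), a bound of the same form holds without the
factor \(u\).

\emph{Step 3.} Let \(X_i\) be good. It stretches \(\Phi_{i-1}\) by a factor of at least \(2\),
and shrinks \(\Psi_{i-1}\) by a factor of at least \(2\). So the sine of the angle between these
vectors is at least \(1/\|X_i\|\). That is,
\(\|\Phi_{i-1}\|\,\|\Psi_{i-1}\|\le\|X_i\|\,|\Delta|\). Consequently
\begin{equation}\label{eq:good}
	\|\Phi_j\|\,\|\Psi_{j'}\|\le\|X_i\|^2|\Delta|\le C_R|\Delta|
	\qquad(j\le i,\ j'\ge i-1).
\end{equation}

Every point of \([0,1]\) has the form \(S_w(\xi)\), where \(w\) indexes a cell or a gap
corresponding to some factor \(X_j\). By 1.1,
\[
	\Phi(S_w\xi)=C_w^{-1}(\lambda)M(\xi,q_w\lambda)\Phi_{j-1},
\]
and likewise for \(\Psi\). Here \(\|M(\xi,q_w\lambda)\|\le C_R\). The length of \(w\) is
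\(O(\ln r)\), so the explicit formula for \(C_w\) gives \(\|C_w(\lambda)\|\le r^{b_1}\) for large
\(r\), with \(b_1\) independent of \(R\).

Now let \(x\) lie in the cell of a good block. From \eqref{eq:good} and the identities
\(\varphi'=\varphi^{[1]}-\lambda P\varphi\), \(\psi'=\psi^{[1]}-\lambda P\psi\), we get
\[
	\|G(x,\cdot,\lambda)\|_\HH\le C_R\,r^{2b_1+1}.
\]
So with \(b=2b_1+2\), the measure in question is at most \(\varepsilon(R)r^2\) for all large
\(r\). Since \(b\) does not depend on \(R\), the statement follows.
\end{proof}

\section{Main results}

\pt{1} The first two theorems describe the spectrum in terms of degeneracy.

\st{1.1}{If the problem \eqref{eq:prob} is degenerate, then \(N(r)=o(r^\gamma)\). If it is
non-degenerate, then \(C^{-1}r^\gamma\le N(r)\le Cr^\gamma\) for all large \(r\).}

\begin{proof}
The upper bounds follow from Jensen's formula, \S\,2.1.2 and \eqref{eq:min}.

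Suppose that \(N(r_j)=o(r_j^\gamma)\) for some \(r_j\to\infty\). Choose \(t_j\to\infty\) in
\(\Gamma\) such that \(r_j/|t_j|\to\infty\) and \(N(r_j)=o(|t_j|^\gamma)\). The Riesz measure of
\(|t|^{-\gamma}\ln|\Delta(t\lambda)|\) is
\[
	\nu_t=|t|^{-\gamma}\sum_i\delta_{\lambda_i/t},
\]
and \(\nu_{t_j}\to0\) on compact sets. Hence the limit \(v\) from \S\,2.4.2 is harmonic in
\(\CC\). As \(v\le C|\lambda|^\gamma\) and \(\gamma<1\), it is constant. Then \(u=v^+\) is constant
as well, and so \(u\equiv0\).
\end{proof}

\st{1.2}{Let the problem be non-degenerate, and let \(\Gamma\supset\mathbb T\). In the
non-arithmetic case there is \(c>0\) such that, for all \(\theta_1<\theta_2\),
\[
	N(r;\theta_1,\theta_2)=c\,\frac{\theta_2-\theta_1}{2\pi}\,r^\gamma\,(1+o(1)),
	\qquad r\to\infty.
\]
In the arithmetic case there is a positive \(\eta\)-periodic function \(c(\tau)\), with
\(e^{\gamma\tau}c(\tau)\) non-decreasing, such that at each of its points of continuity
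\[
	N(r;\theta_1,\theta_2)=c(\tau)\,\frac{\theta_2-\theta_1}{2\pi}\,r^\gamma\,(1+o(1)),
	\qquad\ln r=\tau+j\eta,\quad j\to\infty.
\]}

\begin{proof}
By \S\,2.2.1 the function \(u\) is radial, and hence non-decreasing in \(|\lambda|\). It is
nonzero and \(\Gamma\)-homogeneous, so it is positive on \(\CC^*\). By \S\,2.4.2, the measures
\(\nu_t\) converge weakly, as \(t\to\infty\) in \(\Gamma\), to the Riesz measure \(\nu\) of \(u\).

This measure is nonzero, since a harmonic function of sublinear growth is constant.
It is rotation invariant and satisfies \(\nu(tB)=|t|^\gamma\nu(B)\) for \(t\in\Gamma\) and Borel
sets \(B\). In particular it gives no mass to the origin or to any ray from the origin.

Put \(c(\tau)=e^{-\gamma\tau}\nu\{|\lambda|\le e^\tau\}\). This function is positive and
invariant under shifts by \(\ln|t|\), \(t\in\Gamma\). So it is constant in the non-arithmetic
case and \(\eta\)-periodic in the arithmetic case. It remains to apply the weak convergence,
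with \(t>0\), to the sector \(|\lambda|\le e^\tau\), \(\theta_1\le\arg\lambda<\theta_2\). Its
boundary has no mass when \(c\) is continuous at \(\tau\).
\end{proof}

\pt{2} The next two theorems show that degeneracy is exceptional.

\st{2.1}{Fix arbitrary \(a_k\), \(\beta_k\) and \(|d_k|\) as in item~4 of \S\,1. For almost all
values of the arguments \(\arg d_k\), \(k\in\II\), the problem is non-degenerate and
\(\Gamma\supset\mathbb T\). Thus the asymptotic formulas of 1.2 hold.}

\begin{proof}
Put
\[
	f_m(d)=\frac1m\ln|c_m(d)|+\frac1\gamma\ln m.
\]
Cauchy's inequality on the circle \(|\lambda|=m^{1/\gamma}\), together with \S\,2.1.2, gives
\(f_m\le C\) on \(\mathcal T\). If the problem is degenerate, use \eqref{eq:min} and the circles
\(|\lambda|=(m/\varepsilon)^{1/\gamma}\) instead. This gives
\(\limsup f_m(d)\le1+\gamma^{-1}\ln\varepsilon\) for every \(\varepsilon>0\), that is,
\(f_m(d)\to-\infty\).

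On the other hand, Fatou's lemma and \S\,2.5.2 give
\begin{equation}\label{eq:fatou}
	\int\limsup_{m\to\infty}f_m\,d\sigma\ge\limsup_{m\to\infty}\int f_m\,d\sigma>-\infty.
\end{equation}
Hence almost every \(d\in\mathcal T\) is non-degenerate.

If \(\Gamma\not\supset\mathbb T\), then some character \(|z|^{i\tau}(z/|z|)^j\) of \(\CC^*\) with
\(j\ne0\) is trivial on \(\Gamma\). Take distinct \(k,l\in\II\), and eliminate \(\tau\) from the
two resulting congruences. We obtain
\[
	\frac{\arg d_k}{\omega_k}-\frac{\arg d_l}{\omega_l}\in
	\frac{2\pi}{\omega_k}\mathbb Q+\frac{2\pi}{\omega_l}\mathbb Q.
\]
This holds only on a null subset of \(\mathcal T\).
\end{proof}

\st{2.2}{Let the case be arithmetic, and let \(\beta_k\ne\beta_{k+1}\) for all \(k\). For
\(\Re s\ge0\), replace each \(d_k\), \(k\in\II\), by \(d_k|q_k|^s\). The values of \(s\) for which
the resulting problem is degenerate form a set of logarithmic capacity zero.}

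\begin{proof}
The parameters \(d(s)\) are admissible in a half-plane \(\Re s>-s_0\) with \(0<s_0<1\). Their
exponent is \(\gamma/(1+\Re s)\), and the reciprocal of this is harmonic in \(s\). Hence the
functions
\[
	\frac1m\ln|c_m(d(s))|+\frac{1+\Re s}\gamma\ln m
\]
are subharmonic. As in the preceding proof, they are locally bounded above and tend to
\(-\infty\) at every degenerate \(s\).

The orbit \(\{d(i\tau)\}\) is a circle. Apply \eqref{eq:fatou} with \(\sigma\) equal to the
invariant measure on it. It shows that the upper limit of these functions is not identically
\(-\infty\). Now use (F3).
\end{proof}

\pt{3} The last theorem concerns the root functions.

\st{3.1}{Let the problem be non-degenerate, let \(\Gamma\supset\mathbb T\), and let
\(d_1d_n\ne0\). Then the closed linear span of the root functions in \(\HH\) consists of all
functions that are linear on each component of \((0,1)\setminus\supp\rho\). If all \(d_k\) are
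nonzero, the root functions are complete in \(\HH\).}

\begin{proof}
\emph{Step 1.} The kernel of \(K\) consists of the functions that vanish on \(\supp\rho\).
Indeed, such functions are limits in \(\HH\) of functions supported away from \(\supp\rho\).
Conversely, \(Ky=0\) means \(y\rho=0\), so \(\rho=0\) on the open set \(\{y\ne0\}\).

Since \(K^*y=\overline{K\overline y}\), we have \(\ker K^*=\ker K\). Hence the range of \(K\) is
orthogonal to \(\ker K\), and \(\ker K^j=\ker K\) for all \(j\ge1\). The space described in the
theorem is \(\HH\ominus\ker K\), and it contains the root functions. So it suffices to prove
that \(Kf=0\) whenever \(\|f\|_\HH=1\) and \(\overline f\) is orthogonal to all root functions.

For such \(f\), the Riesz projections of \(K\) at its nonzero eigenvalues annihilate \(f\).
Therefore
\[
	Y(\cdot,\lambda)=(I-\lambda K)^{-1}f=\sum_{j\ge0}\lambda^jK^jf
\]
is entire. We have
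\[
	Y(x,\lambda)=\int_0^1\partial_\xi G(x,\xi,\lambda)f'(\xi)\,d\xi.
\]
Thus \(|Y(x,\lambda)|\le\|G(x,\cdot,\lambda)\|_\HH\). Also, \(Y(x,\cdot)\) is a quotient of entire
functions of order at most \(2\), and so has order at most \(2\).

\emph{Step 2.} As in 1.2, \(u>0\) on \(\CC^*\), so \S\,2.6.1 applies. Call \(r\) \emph{regular}
for \(x\) if the set \(\{|\lambda|<r:|Y(x,\lambda)|>r^b\}\) has area at most \(\pi r^2/40\). By
\S\,2.6.1,
\begin{equation}\label{eq:irr}
	\mu\{x:\ r\text{ is not regular for }x\}\to0,\qquad r\to\infty.
\end{equation}
Put \(m_x(r)=\max_{|\lambda|\le r}\ln^+|Y(x,\lambda)|\). If \(2r\) is regular, the mean value
inequality on discs of radius \(r\) gives
\[
	m_x(r)\le b\ln(2r)+m_x(2r)/10.
\]

Suppose that \(Y(x,\cdot)\) is transcendental. Then \(m_x(r)/\ln r\to\infty\), and so
\(m_x(2r)\ge9m_x(r)\) whenever \(2r\) is large and regular. Since the order is at most \(2\), the
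integers \(j\) with \(2^j\) regular have upper density at most \(\ln4/\ln9<1\). If instead
\(Y(x,\cdot)\) is a polynomial of degree greater than \(b\), then no large \(r\) is regular.

Apply Fatou's lemma to the proportion of non-regular radii among \(2,4,\dots,2^j\). By
\eqref{eq:irr}, both cases occur only on a \(\mu\)-null set. Hence, for \(j>b\), the function
\(K^jf\) vanishes \(\mu\)-almost everywhere. By continuity it vanishes on \(F\).

\emph{Step 3.} Fix an integer \(j>b\) and put \(g=K^jf\). The function
\(Z=(I-\lambda K)^{-1}g=K^jY\) is entire and vanishes on \(F\).

Since \(d_1d_n\ne0\), the set \(F\) contains the endpoints of all cells. Each component \(J\) of
\([0,1]\setminus F\) is therefore the interior of a finite union of gaps. On \(J\), the weight
\(\rho\) consists of finitely many nonzero point masses \(m_l\) at points \(\xi_l\).

Let \(G_J\) be the Dirichlet Green function of \(-d^2/dx^2\) on \(J\). As \(Z\) and \(g\) vanish at
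the ends of \(J\),
\[
	Z(\xi_i,\lambda)-\lambda\sum_lG_J(\xi_i,\xi_l)\,m_l\,Z(\xi_l,\lambda)=g(\xi_i).
\]
The matrix \((G_J(\xi_i,\xi_l)m_l)\) is invertible. So this system has an entire solution only
if all \(g(\xi_i)\) are zero. Thus \(g\) vanishes on \(\supp\rho\). Hence \(K^{j+1}f=0\), and
\(Kf=0\).

Finally, let all \(d_k\) be nonzero. If \(P\) were constant on an interval, it would be constant on
a cell, and hence on \([0,1]\). This contradicts 1.1, so \(\supp\rho=[0,1]\).
\end{proof}

\section{Examples}

\pt{1} Let \(n=3\), \(a_1=a_2=a_3=1/3\), \(\beta_1=0\), \(\beta_2=\beta_3=1/2\), and
\[
	d_1=e^{i\phi_1}/2,\qquad d_2=0,\qquad d_3=e^{i\phi_3}/2.
\]
For \(\phi_1=\phi_3=0\), the weight is the Cantor measure and all eigenvalues are positive.
For any phases, \(\gamma=\log_62\), the step is \(\ln6\), and \(\Gamma\supset\mathbb T\) as soon as
\((\phi_1-\phi_3)/\pi\) is irrational.

By \S\,3.2.1, for almost all \((\phi_1,\phi_3)\) the function \(N(r)\) has exact order
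\(r^{\log_62}\), and the eigenvalues are uniformly distributed in angle. By \S\,3.3.1, the root
functions then span all functions in \(\HH\) that are linear on the intervals contiguous to the
Cantor set.

\pt{2} Let \(n=2\), \(a_1=a_2=1/2\), \(\beta_1=0\), \(\beta_2=1\), \(|d_1|=1\) and \(|d_2|=2/3\).
This case is non-arithmetic. The exponent \(\gamma\approx0.79\) solves
\(2^{-\gamma}+3^{-\gamma}=1\), and exceeds the value \(1/2\) of the classical Weyl law. For almost
all arguments of \(d_1\) and \(d_2\),
\[
	N(r;\theta_1,\theta_2)\sim c\,\frac{\theta_2-\theta_1}{2\pi}\,r^\gamma,\qquad c>0,
\]
and the root functions are complete in \(\HH\).

\pt{3} Keep the same \(n\), \(a_k\) and \(\beta_k\), and let \(d_1=d_2=d\) with \(0<|d|<1\). Then
\[
	P(x)=\sum_{j\ge1}d^{j-1}\epsilon_j(x),
\]
where \(\epsilon_j(x)\) are the binary digits of \(x\). The value \(d=1/2\) gives the homogeneous
string. By \S\,3.2.2 and \S\,3.1.1, for all \(d\) outside a set of capacity zero, \(N(r)\) has
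exact order \(r^\gamma\) with \(\gamma=\ln2/\ln(2/|d|)\). Here \(\Gamma\) is cyclic, and we make no
claim about the angular distribution.

\begin{thebibliography}{ACF}
\bibitem[SV]{SV} M.~Solomyak, E.~Verbitsky. \emph{On a spectral problem related to
self-similar measures}// Bull. London Math. Soc. --- 1995. --- V.~27. --- P.~242--248.
\bibitem[KL]{KL} J.~Kigami, M.~L.~Lapidus. \emph{Weyl's problem for the spectral distribution
of Laplacians on p.c.f. self-similar fractals}// Comm. Math. Phys. --- 1993. --- V.~158. ---
P.~93--125.
\bibitem[VS1]{VS1} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Self-similar functions in
\(L_2[0,1]\) and the Sturm--Liouville problem with singular indefinite weight}// Mat. Sbornik.
--- 2006. --- V.~197, No.~11. --- P.~13--30.
\bibitem[VS2]{VS2} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Indefinite Sturm--Liouville problem
for some classes of self-similar singular weights}// Trudy Mat. Inst. Steklova. --- 2006. ---
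V.~255. --- P.~88--98.
\bibitem[VS3]{VS3} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Asymptotics of eigenvalues of
Sturm--Liouville problem with discrete self-similar weight}// arXiv:0709.0424.
\bibitem[NS]{NS} A.~I.~Nazarov, I.~A.~Sheipak. \emph{Degenerate self-similar measures,
spectral asymptotics and small deviations of Gaussian processes}// arXiv:1009.1252.
\bibitem[Ra]{Ra} N.~V.~Rastegaev. \emph{On the spectrum of the Sturm--Liouville problem with
arithmetically self-similar weight}// arXiv:2011.13064.
\bibitem[KN]{KN} M.~Kesseb\"ohmer, A.~Niemann. \emph{Spectral asymptotics of Krein--Feller
operators for weak Gibbs measures on self-conformal fractals with overlaps}//
arXiv:2107.02616.
\bibitem[E]{E} Y.~Endo. \emph{Weyl asymptotics for Kre\u{\i}n--Feller operators associated with
self-similar measures in higher dimensions}// arXiv:2612.13162.
\bibitem[GK]{GK} I.~C.~Gohberg, M.~G.~Krein. \emph{Introduction to the theory of linear
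nonselfadjoint operators}. --- Amer. Math. Soc., 1969.
\bibitem[AM]{AM} M.~S.~Agranovich, A.~S.~Markus. \emph{On spectral properties of elliptic
pseudo-differential operators far from self-adjoint ones}// Z. Anal. Anwend. --- 1989. ---
V.~8. --- P.~237--260.
\bibitem[Se]{Se} R.~Seeley. \emph{A simple example of spectral pathology for differential
operators}// Comm. Partial Differential Equations. --- 1986. --- V.~11. --- P.~595--598.
\bibitem[HS]{HS} M.~Hager, J.~Sj\"ostrand. \emph{Eigenvalue asymptotics for randomly perturbed
non-selfadjoint operators}// arXiv:math/0601381.
\bibitem[BS]{BS} W.~Bordeaux Montrieux, J.~Sj\"ostrand. \emph{Almost sure Weyl asymptotics for
non-self-adjoint elliptic operators on compact manifolds}// arXiv:0903.2937.
\bibitem[Sa]{Sa} C.~Sabot. \emph{Spectral properties of self-similar lattices and iteration of
rational maps}// M\'em. Soc. Math. France. --- 2003. --- V.~92.
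\bibitem[ACF]{ACF} H.~W.~Alt, L.~A.~Caffarelli, A.~Friedman. \emph{Variational problems with
two phases and their free boundaries}// Trans. Amer. Math. Soc. --- 1984. --- V.~282. ---
P.~431--461.
\bibitem[H]{H} M.~R.~Herman. \emph{Une m\'ethode pour minorer les exposants de Lyapounov et
quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le
tore de dimension 2}// Comment. Math. Helv. --- 1983. --- V.~58. --- P.~453--502.
\bibitem[C]{C} T.~Christiansen. \emph{Several complex variables and the distribution of
resonances in potential scattering}// arXiv:math/0408183.
\bibitem[DV]{DV} T.-C.~Dinh, D.-V.~Vu. \emph{Asymptotic number of scattering resonances for
generic Schr\"odinger operators}// arXiv:1207.4273.
\bibitem[H\"o]{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential
operators~I}. --- Springer, 1983.
\bibitem[CD]{CD} G.~Choquet, J.~Deny. \emph{Sur l'\'equation de convolution
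\(\mu=\mu*\sigma\)}// C.~R. Acad. Sci. Paris. --- 1960. --- V.~250. --- P.~799--801.
\bibitem[Rn]{Rn} T.~Ransford. \emph{Potential theory in the complex plane}. --- Cambridge
Univ. Press, 1995.
\end{thebibliography}
\end{document}
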